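# Online $k$-Taxi via Work Functions and Time-Reverse Elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the online $k$-taxi problem, $k$ taxis in a metric space serve a sequence of ride requests, and only the distance driven without a passenger is charged. No deterministic algorithm has competitive ratio below $2^k-1$. Double Coverage attains this ratio on HSTs, but the best known deterministic ratio on general metrics is $81^{k-1}$.

We prove that the generalized work function algorithm is $9k2^k$-competitive on every metric space. This determines the base of the exponential, and for $k\ge4$ it also improves the best known ratio $9^{k-1}$ of randomized algorithms against adaptive online adversaries. For small values of the algorithm's parameter we find its exact competitive ratio. We also show that no value of the parameter gives a ratio below $k2^{k-2}$.

The analysis runs backwards in time. It summarizes the future by $k$ ordered vectors over a valued field, and it undoes each request by one round of Gaussian elimination.

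## 1 Introduction

The $k$-taxi problem is due to Fiat, Rabani and Ravid [FRR90]. An online algorithm controls $k$ taxis in a metric space. A request names a pickup point and a drop-off point, and the algorithm must choose a taxi for it before seeing the next request. It pays for the drive to the pickup point, while the ride itself is free. This is often called the *hard* $k$-taxi problem. When the two points of every request coincide, it is the $k$-server problem.

We study the generalized work function algorithm $\mathrm{WFA}_\lambda$, where $0<\lambda<1$. For each taxi, it computes the optimal offline cost of serving all requests so far and ending in the configuration that choosing this taxi would produce. It adds $\lambda$ times the taxi's distance to the pickup point and chooses a taxi with the smallest sum. A decision takes $k$ minimum-cost matching computations.

### 1.1 Related Work and Known Results

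Coester and Koutsoupias [CK19] proved a lower bound of $2^k-1$. It holds on hierarchically well-separated trees (HSTs), even for randomized algorithms against adaptive online adversaries. They showed that the deterministic ratio for $k=2$ is $9$. They also observed that the ordinary work function algorithm ($\lambda=1$) is not competitive, and suggested that the generalized one might be.

Buchbinder, Coester and Naor [BCN20] proved that Double Coverage is $(2^k-1)$-competitive on HSTs and has ratio $\Theta(k^d)$ on weighted trees of fixed depth $d$; see [Lal26] for a potential function analysis. On general metrics, Coester and Poon [CP26] obtained a constant ratio for $k=3$. The first bounds for all $k$ that do not depend on the metric are due to Coester, Huang and Poon [CHP26]. They achieve $9^{k-1}$ with randomization against adaptive online adversaries, and $81^{k-1}$ deterministically. Against oblivious adversaries there are also incomparable bounds that depend on the size or aspect ratio of the metric [CK19, BCN20, GKP24].

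Layered graph traversal of width $k$ reduces to the $k$-taxi problem [CK19]. For that special case, Burley [Bur96] showed that the generalized work function algorithm is $O(k2^k)$-competitive, which is tight for this algorithm. Coester and Tudose [CT26] recently reached $O(2^k)$ with a different algorithm. For the $k$-server problem, Coester, Koutsoupias and Zbysiński [CKZ26] proved that the work function algorithm is $k$-competitive.

### 1.2 Our Contribution

Let
$$R_k(\lambda):=\Big(1+\frac1\lambda\Big)\Big(\frac{2}{1-\lambda}\Big)^{k-1}-\frac1\lambda .$$

**Theorem 1.** *Let $0<\lambda\le\frac1{16k}$, or let $k\le2$ and $0<\lambda<1$. On every metric space and every request sequence, the cost of $\mathrm{WFA}_\lambda$ is at most $R_k(\lambda)\cdot\mathrm{OPT}$. For $\lambda=\frac1{16k}$, this is at most $9k2^k\cdot\mathrm{OPT}$.*

For two taxis, $R_2(1/3)=9$ is the optimal ratio. Our second result shows that the bound $R_k(\lambda)$ is exact.

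**Theorem 2.** *For $k\ge2$ and every $0<\lambda<1$, the competitive ratio of $\mathrm{WFA}_\lambda$ is at least $R_k(\lambda)\ge k2^{k-2}$, even on weighted trees.*

Together with the lower bound of [CK19], Theorem 1 gives the following.

**Corollary 3.** *The optimal competitive ratio of the $k$-taxi problem on general metrics lies between $2^k-1$ and $9k2^k$, both for deterministic algorithms and for randomized algorithms against adaptive online adversaries.*

The gap between the deterministic bounds thus shrinks from exponential in $k$ to linear in $k$. We do not close it. Whether $O(2^k)$ is achievable remains open, and by Theorem 2 it cannot be achieved by tuning $\lambda$.

**Techniques.** We use the extended cost method [CL92, KP95] and two more recent ideas. From [BCN20] we take the idea of building a certificate backwards in time. From [CKZ26] we take the representation of work functions by determinants over a valued field, which goes back to the theory of valuated matroids [DW92]. The potential of [CKZ26] depends on the distances between servers, which a ride can change for free, so we need a different one.

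Our certificate is a list of $k$ vectors, each representing a future demand for one taxi. Level $l$ of the potential measures the marginal cost of the $l$th demand given the first $l-1$, and its weight is roughly $2^l$. Undoing a drop-off eliminates one vector, and undoing a pickup inserts a new one at the front. Nested prefixes also play a central role in [CHP26], where they consist of online taxis and evolve forwards in time.

Two devices keep the growth per level at $2/(1-\lambda)$. First, the two terms of a marginal cost weigh the future differently, by $1+\lambda$ and $1-\lambda$. This makes undoing a pickup lossless. Second, the resulting error is paid for when a vector is eliminated. Either the lower levels gain enough by moving up one position, or reordering them gains enough.

### 1.3 Organization

Section 2 defines the algorithm and reduces its cost to extended costs. Section 3 develops the algebraic tools, which are used only in the analysis. Theorem 1 is proved in Section 4 and Theorem 2 in Section 5.

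## 2 Preliminaries

**The $k$-Taxi Problem.** Let $(M,d)$ be a metric space with taxis initially at $s_{1-k},\dots,s_0$. Request $t\in\{1,\dots,T\}$ has pickup point $r_t$ and drop-off point $s_t$. For the analysis we assume that $M$ consists of these finitely many points. A *configuration* is a multiset of $k$ points, and $d(C,C')$ is the cost of a minimum matching between two configurations. We write $X+x$ and $X-x$ for adding and removing one element.

**Labels and Work Functions.** Let $L_t:=\{1-k,\dots,t\}$. The *label* $x\in L_t$ stands for the taxi left at $s_x$, and we identify it with $s_x$ when measuring distances or evaluating functions on $M$. For $h\colon M\to\mathbb R$ and $X\subseteq L_t$, let $h(X):=\sum_{x\in X}h(x)$.

An *assignment* at time $t$ is an injection $\pi\colon\{1,\dots,t\}\to L_t$ with $\pi(\tau)<\tau$ for all $\tau$. Its cost is $\sum_\tau d(\pi(\tau),r_\tau)$, and it leaves $k$ labels unused. For a $k$-set $X\subseteq L_t$, let $w_t(X)$ be the least cost of an assignment that leaves $X$ unused, or $\infty$ if there is none. A finite value requires $t\in X$. For $t\ge1$ and a $(k-1)$-set $Y\subseteq L_{t-1}$,
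$$w_t(Y+t)=\min_{x\in L_{t-1}\setminus Y}\big[w_{t-1}(Y+x)+d(x,r_t)\big].\tag{1}$$
By the triangle inequality, $\mathrm{OPT}=\min_Xw_T(X)$. The *work function* of a configuration $C$ is $W_t(C):=\min_X[w_t(X)+d(X,C)]$.

**The Generalized Work Function Algorithm.** Let $C$ be the current configuration.

> $\mathrm{WFA}_\lambda$ (upon request $t$): If a taxi is at $r_t$, use it. Otherwise use a taxi $c\in C$ minimizing $W_t(C-c+s_t)+\lambda\,d(c,r_t)$.

Let $\mathrm{ALG}$ be its total cost. With $h_t^*:=-\lambda\,d(\cdot,r_t)$, define the *extended cost*
$$\nabla_t:=\min_Y\big[w_t(Y+t)+h^*_t(Y)\big]-\min_X\big[w_{t-1}(X)+h^*_t(X)\big].$$
The next lemma adapts the duality lemma of [KP95].

**Lemma 4.** $\lambda\cdot\mathrm{ALG}+\mathrm{OPT}\le\sum_{t=1}^T\nabla_t$.

*Proof.* Suppose the algorithm moves from $C$ to $C'$ at time $t$ and pays $\mathit{cost}_t$. The work function of its configuration is $0$ initially and at least $\mathrm{OPT}$ at the end. So it suffices to show
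$$\lambda\cdot\mathit{cost}_t+W_t(C')-W_{t-1}(C)\le\nabla_t .$$
Let $X$ attain $W_{t-1}(C)$, and fix a minimum matching between $X$ and $C$. If $r_t\in C$, assigning the request to the label matched to $r_t$ shows $W_t(C')\le W_{t-1}(C)$. This suffices, because $\nabla_t\ge0$ by (1).

Otherwise let $Y$ attain the first minimum in $\nabla_t$, and take optimal assignments for $w_{t-1}(X)$ and $w_t(Y+t)$. In their union, the alternating path starting at request $t$ ends at a label $x\in X\setminus Y$. Exchanging along this path gives
$$w_t(X-x+t)+w_{t-1}(Y+x)\le w_{t-1}(X)+w_t(Y+t).$$
Using $Y+x$ in the second minimum, we get
$$\nabla_t\ge w_t(X-x+t)-w_{t-1}(X)+\lambda\,d(x,r_t).$$
Let $c\in C$ be matched to $x$. Then
$$W_t(C-c+s_t)\le w_t(X-x+t)+d(X,C)-d(x,c),\qquad\lambda\,d(c,r_t)\le\lambda\,d(x,r_t)+d(x,c).$$
Hence $W_t(C-c+s_t)+\lambda\,d(c,r_t)\le W_{t-1}(C)+\nabla_t$, and the algorithm's choice is at least as good as $c$. ∎

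## 3 Algebraic Formulation

Introduce a variable $\xi_{\tau x}$ for each request $\tau$ and each $x\in L_{\tau-1}$. Let $K_t$ be the field of rational functions over $\mathbb Q$ in the variables with $\tau>t$.

Any choice of real weights for the variables defines a *valuation* $v$ on $K_0$. The weight of a monomial is the sum of the weights of its factors. For a polynomial $f$, let $v(f)$ be the least weight of a monomial of $f$, with $v(0)=\infty$, and set $v(f/g)=v(f)-v(g)$. Then $v(fg)=v(f)+v(g)$ and $v(f+g)\ge\min\{v(f),v(g)\}$.

If $m_1,m_2,\dots$ are distinct monomials in the variables with $\tau\le t$, and $f_1,f_2,\ldots\in K_t$, then
$$v\Big(\sum_im_if_i\Big)=\min_iv(m_if_i),\tag{2}$$
because different summands share no monomial once denominators are cleared. Unless stated otherwise, $\xi_{\tau x}$ has weight $d(x,r_\tau)$.

A *row* at time $t$ is a vector $q\in K_t^{L_t}$ whose entries have nonnegative valuation. Let $Q$ be a list of at most $k$ rows, and let $Q_l$ denote its first $l$ rows. For $Z\subseteq L_t$ with $|Z|=|Q|$, let $\beta_Q(Z)\ge0$ be the valuation of the minor of $Q$ on the columns $Z$. For the empty list, $\beta_\emptyset(\emptyset)=0$. One may think of $\beta_Q(Z)$ as the cost of meeting $|Q|$ future demands with the taxis $Z$.

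A *tilt* is a $\lambda$-Lipschitz function $h\colon M\to\mathbb R$. For $\theta>0$, define
$$A^\theta_t(Q,h):=\min_{Z\subseteq X\subseteq L_t}\big[w_t(X)+h(X)+\theta\,\beta_Q(Z)\big],$$
where $|X|=k$ and $|Z|=|Q|$. Let $F^\theta_t(Q,h)$ be the same minimum restricted to $t\in Z$; it is $\infty$ for the empty list. Neither quantity depends on the order of the rows.

We use the superscripts $+$ and $-$ for $\theta=1+\lambda$ and $\theta=1-\lambda$, and we omit $t$ and $h$ when they are fixed. For the empty list, $\theta$ is irrelevant and we write $A(\emptyset)$. A list is *feasible* if $A^\theta$ is finite, a property that does not depend on $\theta$ or $h$.

**Lemma 5.** *Fix $t$, $h$ and $\theta$.*

(a) *$A^\theta(Q)\le A^\theta(Q+q)$. In particular, sublists of feasible lists are feasible.*

(b) *If $Q\subseteq Q'$ and $Q'+q$ is feasible, then $A^\theta(Q+q)-A^\theta(Q)\le A^\theta(Q'+q)-A^\theta(Q')$.*

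(c) *If $Q$ is feasible, then $0\le A^+(Q)-A^-(Q)\le\frac{2\lambda}{1+\lambda}\big(A^+(Q)-A(\emptyset)\big)$.*

*Proof.* (a) Expanding a minor along $q$ gives $\beta_{Q+q}(Z)\ge\min_{z\in Z}\beta_Q(Z-z)$.

(b) Let $\tilde v$ be the valuation in which $\xi_{\tau x}$ has weight $d(x,r_\tau)-h(x)$ for $\tau\le t$, and weight $\theta\,d(x,r_\tau)$ for $\tau>t$. On $K_t$ it equals $\theta v$. For a matrix $B$, let $\mu(B)$ be the least $\tilde v$-valuation of a maximal minor.

Let $\Xi$ be the matrix with rows $1,\dots,t$ and columns $L_t$ whose entry is $\xi_{\tau x}$ if $x<\tau$, and $0$ otherwise. Stack $\Xi$ on top of $Q$. The minor on a column set $J$ is
$$\sum_\pi\pm\Big(\prod_\tau\xi_{\tau\pi(\tau)}\Big)\cdot\big(\text{minor of }Q\text{ on }J\setminus\operatorname{im}\pi\big),$$
where $\pi$ ranges over assignments with image in $J$. If $\pi$ leaves $X$ unused, the weight of its monomial is the cost of $\pi$ plus $h(X)-h(L_t)$. By (2),
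$$\mu(\Xi+Q)=A^\theta(Q)-h(L_t).$$

It therefore suffices to show that $\mu(B+q)-\mu(B)$ does not decrease when rows are added to $B$, as long as all rows stay independent. This follows from the identity
$$\mu(B+q)-\mu(B)=\max_{b\in\operatorname{rowspan}B}\ \min_x\tilde v(q_x-b_x).$$
To prove it, note that replacing $q$ by $q-b$ changes no maximal minor. Expanding along $q-b$ gives "$\ge$". For "$\le$", choose columns $J$ attaining $\mu(B)$, and choose $b$ agreeing with $q$ on $J$. For $x\notin J$, the minor on $J+x$ is then $\pm(q_x-b_x)$ times the minor of $B$ on $J$.

(c) The first inequality holds because $\beta_Q\ge0$. For the second, write $f=w_t(X)+h(X)$ and $\beta=\beta_Q(Z)$. Then
$$f+(1-\lambda)\beta=\tfrac{1-\lambda}{1+\lambda}\big(f+(1+\lambda)\beta\big)+\tfrac{2\lambda}{1+\lambda}f\ \ge\ \tfrac{1-\lambda}{1+\lambda}A^+(Q)+\tfrac{2\lambda}{1+\lambda}A(\emptyset).$$
Minimize the left side and rearrange. ∎

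### 3.1 Eliminating a Column

Fix $t\ge1$. Recall that every $X$ with $w_t(X)<\infty$ contains the label $t$. The next two lemmas concern its column.

**Lemma 6.** *Let $Q$ be a list, let $u$ be a row with $v(u_t)=D<\infty$, and let $Z\subseteq L_{t-1}$ satisfy $\beta_Q(Z)<\infty$. At least one of the following holds:*

(i) *$\beta_Q(Z-z+t)\le\beta_Q(Z)+D$ for some $z\in Z$;*

(ii) *$\beta_{Q+u}(Z+t)\le\beta_Q(Z)+D$.*

*If $u$ is a row of $Q$, then* (i) *holds, and hence $F^\theta(Q)\le A^\theta(Q)+\theta D$.*

*Proof.* Expanding along $u$ and rearranging gives
$$u_t\det Q|_Z=\pm\det(Q+u)|_{Z+t}+\sum_{z\in Z}\pm\,u_z\det Q|_{Z-z+t}.$$
Some term on the right has valuation at most $D+\beta_Q(Z)$, and $v(u_z)\ge0$. This proves the alternative.

If $u$ is a row of $Q$, the first term vanishes, so (i) holds. For the last claim, take $(X,Z)$ attaining $A^\theta(Q)$. If $t\notin Z$, replace $Z$ by $Z-z+t\subseteq X$. ∎

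**Lemma 7.** *Let $Q=(q_1,\dots,q_k)$ with $q_{1t}\ne0$, and let $\delta_l:=\min_{i\le l}v(q_{it})$. There is a list $P$ of $k-1$ rows, all zero in column $t$, such that for $1\le l\le k$ and $Z\subseteq L_{t-1}$ with $|Z|=l-1$,*
$$\beta_{P_{l-1}}(Z)=\beta_{Q_l}(Z+t)-\delta_l .$$
*Consequently, $A^\theta(P_{l-1})=F^\theta(Q_l)-\theta\delta_l$ for every tilt.*

*Proof.* Maintain a pivot row $u$, initially $q_1$. For $l=2,\dots,k$, compare the entries of $u$ and $q_l$ in column $t$. The row whose entry has the smaller valuation becomes the new pivot. Subtract a multiple of it from the other row so as to clear column $t$, and call the result $p_{l-1}$. The multiplier has nonnegative valuation, so $p_{l-1}$ is a row.

After step $l$, the list $P_{l-1}+u$ has the same maximal minors as $Q_l$ up to sign, and $v(u_t)=\delta_l$. Expand along column $t$. ∎

## 4 The $k$-Taxi Problem on General Metrics

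We now prove Theorem 1. Let
$$\gamma:=\frac2{1-\lambda},\qquad b_l:=(1+\lambda)\gamma^{l-1},\qquad c_1:=1,\qquad c_{l+1}:=\frac{b_l}{1-\lambda}.$$
These weights satisfy
$$(1+\lambda)\sum_{i\le l}c_i=b_l\quad(l\ge1),\qquad 2c_l=b_l\ \text{ and }\ c_{l+1}\ge2c_l\quad(l\ge2).\tag{3}$$

For a feasible list $Q$ at time $t$, the *value of level $l$* is
$$V_t(Q,l):=\max_h\big[A^+_t(Q_l,h)-A^-_t(Q_{l-1},h)\big].$$
The maximum over tilts is attained, because $M$ is finite and adding a constant to $h$ has no effect. By Lemma 5(a) and (c), $V_t(Q,l)\ge0$.

A *certificate* at time $t$ is a feasible list of $k$ rows whose first row has no zero entry. For a certificate $Q$, define
$$\Psi_t(Q):=\sum_{l=1}^kc_lV_t(Q,l),\qquad G_t(Q):=A^1_t(Q,0)=\min_X\big[w_t(X)+\beta_Q(X)\big].$$
Given a certificate $Q$ at time $t$, we will construct a certificate $Q'$ at time $t-1$ with
$$\nabla_t+\Psi_t(Q)-\Psi_{t-1}(Q')\le b_k\big(G_t(Q)-G_{t-1}(Q')\big).\tag{4}$$
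Section 4.1 removes the label $t$, and Section 4.2 turns the pickup $r_t$ into a new first row.

### 4.1 Undoing a Drop-Off

**Lemma 8.** *Let $Q=(q_1,\dots,q_k)$ be a certificate at time $t\ge1$, and let $\delta_l:=\min_{i\le l}v(q_{it})$. There is a feasible list $P$ of $k-1$ rows, all zero in column $t$, such that $A^1_t(P,0)=G_t(Q)-\delta_k$ and*
$$\Psi_t(Q)\le\sum_{l=1}^{k-1}c_{l+1}V_t(P,l)+b_k\delta_k .$$

*Proof.* We omit the time index. All $\delta_l$ are finite, since $q_{1t}\neq0$. For each level $l$, fix a tilt $h_l$ attaining $V(Q,l)$. Call level $l$ *exhausted* if
$$F^-(Q_{l-1},h_l)>A^-(Q_{l-1},h_l)+(1-\lambda)\delta_l .$$
Level $1$ is always exhausted. Let $j$ be the highest exhausted level, and let $D:=\delta_j$. By the last statement of Lemma 6, no row of $Q_{j-1}$ has valuation $D$ in column $t$. Hence $v(q_{jt})=D$.

Move $q_j$ to the front of $Q$ and apply Lemma 7. The resulting list $P=(p_1,\dots,p_{k-1})$ satisfies, for every tilt and every $\theta$,
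$$A^\theta(P_{l-1})=F^\theta(Q_l)-\theta\delta_l\qquad(j\le l\le k),\tag{5}$$
$$A^\theta(P_l)=F^\theta(Q_l+q_j)-\theta D\qquad(0\le l<j).$$
For a list of $k$ rows we have $Z=X\ni t$, and so $F^\theta=A^\theta$. Thus (5) with $l=k$ shows that $P$ is feasible and that $A^1(P,0)=G(Q)-\delta_k$. The second identity, together with Lemma 6 and $A^\theta\le F^\theta$, gives
$$A^\theta(P_l)\le A^\theta(Q_l+q_j)\le A^\theta(P_l)+\theta D\qquad(0\le l<j).\tag{6}$$

**Levels above $j$.** Let $l>j$ and use the tilt $h_l$. By (5), and because level $l$ is not exhausted,
$$A^+(P_{l-1})\ge A^+(Q_l)-(1+\lambda)\delta_l,\qquad A^-(P_{l-2})\le A^-(Q_{l-1})+(1-\lambda)(\delta_l-\delta_{l-1}).$$
Therefore $V(Q,l)\le V(P,l-1)+2\delta_l-(1-\lambda)\delta_{l-1}$. After multiplying by $c_l$, the $\delta$-terms become $b_l\delta_l-b_{l-1}\delta_{l-1}$. They telescope:
$$\sum_{l>j}c_lV(Q,l)\le\sum_{l>j}c_lV(P,l-1)+b_k\delta_k-b_jD.\tag{7}$$

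**Levels up to $j$.** Let $\Gamma$ be the largest value of level $j-1$ that can be obtained by reordering $P_{j-1}$:
$$\Gamma:=\max_{i<j}\max_h\big[A^+(P_{j-1},h)-A^-(P_{j-1}-p_i,h)\big],$$
with $\Gamma:=0$ if $j=1$. Let $U_l:=\min\{V(P,l),\Gamma\}$ for $1\le l<j$, and let $\eta:=\frac{2\lambda(j-1)}{1+\lambda}$.

By Lemma 5(b) and $A^-\le A^+$, for every tilt, both $\theta\in\{1-\lambda,1+\lambda\}$ and $1\le l<j$,
$$A^\theta(P_l)-A^\theta(P_{l-1})\le U_l,\qquad\text{and hence}\qquad A^+(P_l)-A(\emptyset)\le(j-1)\Gamma.\tag{8}$$
We bound $V(Q,l)$ in three cases, always using the tilt $h_l$.

*Case 1: $l=j$.* Let $(X,Z)$ attain $A^-(Q_{j-1})$. Since level $j$ is exhausted, $t\notin Z$, and alternative (i) of Lemma 6 fails for the list $Q_{j-1}$ and $u=q_j$. So (ii) holds. By Lemma 7 this says $\beta_{P_{j-1}}(Z)\le\beta_{Q_{j-1}}(Z)$, and hence $A^-(P_{j-1})\le A^-(Q_{j-1})$. Using (6), Lemma 5(c) and (8),
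$$V(Q,j)\le A^+(P_{j-1})+(1+\lambda)D-A^-(P_{j-1})\le(1+\lambda)D+\eta\Gamma .$$

*Case 2: $l=1<j$.* By Lemma 5(a), (6) and (8),
$$V(Q,1)\le A^+(P_1)+(1+\lambda)D-A(\emptyset)\le U_1+(1+\lambda)D .$$

*Case 3: $1<l<j$.* By Lemma 5(a), (6) and (8), we have $A^+(Q_l)-A(\emptyset)\le(j-1)\Gamma+(1+\lambda)D$. So Lemma 5(c) gives
$$A^+(Q_l)-A^-(Q_l)\le\eta\Gamma+2\lambda D .$$
By Lemma 5(b), (6) and (8),
$$A^-(Q_l)-A^-(Q_{l-1})\le A^-(Q_l+q_j)-A^-(Q_{l-1}+q_j)\le U_l+(1-\lambda)D .$$
Adding the two bounds yields $V(Q,l)\le U_l+(1+\lambda)D+\eta\Gamma$.

Summing the three cases with weights $c_l$ and using (3), we obtain
$$\sum_{l\le j}c_lV(Q,l)\le b_jD+S,\qquad S:=\sum_{l<j}c_lU_l+\eta\Gamma\sum_{l=2}^jc_l.\tag{9}$$

**Choosing the order.** We claim that
$$S\le\max\Big\{\sum_{l<j}c_{l+1}V(P,l),\ c_j\Gamma\Big\}.\tag{10}$$
If $j=1$, then $S=0$. If $j=2$, then $S\le\Gamma+\frac{2\lambda}{1-\lambda}\Gamma=c_2\Gamma$.

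If $j\ge3$, then $k\ge3$, so $\lambda\le\frac1{16k}$ and $\eta\le\frac18$. Since $\sum_{l=2}^jc_l\le2c_j$, the last term of $S$ is at most $\frac14c_j\Gamma$. Since $c_2\ge1$ and $c_j\ge2$, we have $c_1U_1\le\frac12c_2U_1+\frac14c_j\Gamma$. Finally, $c_lU_l\le\frac12c_{l+1}U_l$ for $l\ge2$. So $S$ is at most the average of the two expressions in (10), which proves the claim.

If the first expression in (10) is at least the second, keep $P$ as it is. Otherwise, reorder $P_{j-1}$ so that the row attaining $\Gamma$ comes last. Then $V(P,j-1)\ge\Gamma$, all other values remain nonnegative, and neither $A^1(P,0)$ nor the values appearing in (7) change.

In both cases the final list satisfies $S\le\sum_{l<j}c_{l+1}V(P,l)$. Adding (7) and (9) proves the lemma. ∎

### 4.2 Undoing a Pickup

Let $P$ be the list from Lemma 8, with its zero column $t$ deleted. Let $Q'$ consist of the row $(\xi_{tx})_{x\in L_{t-1}}$ followed by $P$. This is a list of $k$ rows at time $t-1$.

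**Lemma 9.** *$Q'$ is a certificate at time $t-1$, and*
$$G_{t-1}(Q')=A^1_t(P,0),\qquad V_{t-1}(Q',1)\ge\nabla_t,\qquad V_{t-1}(Q',l+1)\ge V_t(P,l)\quad(1\le l<k).$$

*Proof.* Let $0\le l<k$. Expanding along the first row and applying (2) gives
$$\beta_{Q'_{l+1}}(Z)=\min_{x\in Z}\big[d(x,r_t)+\beta_{P_l}(Z-x)\big].$$
Together with (1), this yields
$$A^\theta_{t-1}(Q'_{l+1},h)=\min\big[w_{t-1}(Y+x)+h(Y)+\theta\beta_{P_l}(Z)+h(x)+\theta\,d(x,r_t)\big],\tag{11}$$
$$A^\theta_t(P_l,h)=\min\big[w_{t-1}(Y+x)+h(Y)+\theta\beta_{P_l}(Z)+h(s_t)+d(x,r_t)\big].$$
Both minima range over $Z\subseteq Y\subseteq L_{t-1}$ and $x\in L_{t-1}\setminus Y$, with $|Y|=k-1$ and $|Z|=l$.

Taking $\theta=1$, $h=0$ and $l=k-1$ gives the first claim. In particular $Q'$ is feasible, and its first row has no zero entry.

Let $\kappa:=h(r_t)-h(s_t)$. Since $|h(x)-h(r_t)|\le\lambda\,d(x,r_t)$, comparing the two minima term by term gives
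$$A^+_{t-1}(Q'_{l+1},h)\ge A^+_t(P_l,h)+\kappa,\qquad A^-_{t-1}(Q'_{l+1},h)\le A^-_t(P_l,h)+\kappa .$$
The first inequality for $l$ and the second for $l-1$ give the third claim.

For the second claim, take $h=h^*_t$ and $l=0$ in (11). Then $h(x)+(1+\lambda)d(x,r_t)=d(x,r_t)$, so by (1), $A^+_{t-1}(Q'_1,h^*_t)$ is the first minimum in the definition of $\nabla_t$. The second minimum is $A_{t-1}(\emptyset,h^*_t)$. ∎

### 4.3 Finalizing the Analysis

Lemmas 8 and 9 give
$$G_t(Q)-G_{t-1}(Q')=\delta_k,\qquad\Psi_{t-1}(Q')\ge\nabla_t+\Psi_t(Q)-b_k\delta_k,$$
and hence (4).

Start at time $T$ with the Vandermonde rows $\big((x+k)^i\big)_{x\in L_T}$ for $i=0,\dots,k-1$. All maximal minors are nonzero rationals and have valuation $0$. So this is a certificate with $G_T=\mathrm{OPT}$ and $\Psi_T\ge0$. Applying (4) for $t=T,\dots,1$ gives
$$\sum_{t=1}^T\nabla_t\le\Psi_0+b_k(\mathrm{OPT}-G_0).$$

At time $0$ the only choice of $X$ is $L_0$, so the tilt cancels in every value. By Lemma 5(a), the certificate $Q$ at time $0$ satisfies
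$$V_0(Q,l)\le(1+\lambda)\min_Z\beta_{Q_l}(Z)\le(1+\lambda)G_0 .$$
By (3), $\Psi_0\le b_kG_0$. Hence $\sum_t\nabla_t\le b_k\cdot\mathrm{OPT}$, and Lemma 4 gives
$$\mathrm{ALG}\le\frac{b_k-1}{\lambda}\cdot\mathrm{OPT}=R_k(\lambda)\cdot\mathrm{OPT}.$$

For $\lambda=\frac1{16k}$, Bernoulli's inequality gives $(1-\lambda)^{k-1}\ge\frac{15k+1}{16k}$. Therefore
$$R_k(\lambda)\le\frac{16k+1}{15k+1}\cdot16k\cdot2^{k-1}\le9k2^k .$$
This completes the proof of Theorem 1.

## 5 Lower Bound

We prove Theorem 2. The construction is the recursive two-branch strategy familiar from layered graph traversal [FFK+98, Bur96, CT26], encoded by taxi requests in the spirit of [CK19].

**Tips and Holes.** We build a finite rooted tree, and write $|x|$ for the distance of $x$ from the root. A further vertex $g$, the *garage*, is attached to the root by a very long edge. For a long enough edge, neither the algorithm nor any offline solution relevant below drives along it without a passenger. All taxis start at the root and are first relocated to $g$ for free.

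We maintain a multiset $\Lambda$ of at most $k$ vertices called *tips*; initially it contains only the root. For $x\in\Lambda$, let $C_x$ be the configuration with taxis at $\Lambda-x$ and all other taxis at $g$. We call $x$ the *hole* of $C_x$. There are three operations:

- *Fork* $x$, if $|\Lambda|<k$. Request $(g,x)$. This adds a second copy of $x$ to $\Lambda$.
- *Grow* $x$. Attach a new child $x'$ to $x$, and request $(g,x')$ and then $(x,g)$. This replaces $x$ by $x'$.
- *Delete* $x$, if it is not the algorithm's hole. Request $(x,g)$. This removes $x$.

After each operation, every configuration $C$ with $k-|\Lambda|+1$ taxis at $g$ satisfies
$$W(C)=\min_{y\in\Lambda}\big[|y|+d(C_y,C)\big].$$
To see this, serve the requests of the operation from each old $C_y$. A taxi standing at the pickup point is always a best choice. If such taxis are available, $C_y$ turns into the new $C_y$ for free. The only exception is $C_x$, when $x$ is grown or deleted and has no second copy. It must bring a taxi from a tip $y$ of the new multiset, and it reaches the new $C_y$ at total cost $|x|+d(x,y)\ge|y|$. Equality holds for $y=x'$.

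In particular $W(C_y)=|y|$, and the algorithm is always in some configuration $C_y$. It pays only when its hole $x$ is grown and has no second copy. The hole then moves to a tip $y$ of the new multiset minimizing $|y|+\lambda\,d(x,y)$, at cost $d(x,y)$.

A *$j$-play* is a finite sequence of operations that uses at most $j$ tips at a time, and leads from a single tip $x$ to a single tip at distance $1$ below $x$. Plays can be scaled.

A play can also be run from the algorithm's hole $x$ while another tip $y$ is present. Call $|y|+\lambda\,d(x,y)-|x|$ the *margin* of $y$. If the play stays within distance $\varepsilon$ of $x$ and the margin exceeds $2\varepsilon$, then the hole never moves to $y$, so $y$ has no effect on the play.

**Lemma 10.** *For $1\le j\le k$ and every $R<R_j(\lambda)$, there is a $j$-play on which $\mathrm{WFA}_\lambda$ pays at least $R$.*

*Proof.* For $j=1$, grow the tip by $1$. This costs $1=R_1(\lambda)$.

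For the step from $j$ to $j+1$, fix a $j$-play of cost at least $R$, an integer $N$ and a sufficiently small $\varepsilon>0$. Let $\rho:=\frac{1+\lambda}{1-\lambda}$. Fork the tip and grow one copy by $\rho^{-N}$. There are now two branches, and the hole is at the tip of the branch of length $0$.

We play $N+1$ rounds. In a round, let $\alpha$ be the length of the branch with the hole and $\ell$ the length of the other branch. The margin of the other tip is $(1-\lambda)(\rho\ell-\alpha)$. First extend the hole's branch to length $\rho\ell-\varepsilon$ by many small copies of the $j$-play. The margin stays at least $(1-\lambda)\varepsilon$, so the algorithm pays at least $R$ per unit of length.

Then grow this branch by $\varepsilon$. Measured from the fork, staying has value $\rho\ell+\lambda\varepsilon$, while switching has value $\rho\ell-\lambda\varepsilon$. So the algorithm switches branches and pays $(1+\rho)\ell-\varepsilon$.

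The rounds have $\ell=\rho^{-N},\dots,\rho^{-1},1$. Afterwards the branches have lengths $\rho$ and $1$, and the hole is on the shorter one. Deleting the other tip completes a $(j+1)$-play. Letting $\varepsilon\to0$, then $N\to\infty$ and $R\to R_j(\lambda)$, our lower bound on its cost tends to
$$(1+\rho)\Big(R_j(\lambda)+\frac{\rho}{\rho-1}\Big)=\gamma\Big(R_j(\lambda)+\frac{1+\lambda}{2\lambda}\Big)=R_{j+1}(\lambda).\qquad∎$$

*Proof of Theorem 2.* The optimal offline cost of a $k$-play from the root is at most $1$, so Lemma 10 gives the lower bound $R_k(\lambda)$. Scaling the play makes any additive constant negligible. All the trees used embed isometrically into the single space $\ell_1$, with the root at the origin.

Finally, for $k\ge2$ we have $\gamma^{k-1}\ge2$ and $k\lambda(1-\lambda)^{k-1}\le1$. Hence
$$R_k(\lambda)\ge\frac{\gamma^{k-1}}{2\lambda}=\frac{2^{k-2}}{\lambda(1-\lambda)^{k-1}}\ge k2^{k-2}.\qquad∎$$
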